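\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\OC{{\overline{\mathbb C}}}
\newcommand\OR{{\overline{\mathbb R}}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A hyperbolic square grid net from a binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Geyer and Merenkov that
the square grid is the net of a hyperbolic surface with real singular values.
The surface is given by an explicit labeling, and no quasiconformal maps are
used. It can be made symmetric, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

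The type problem asks whether a given open simply connected Riemann surface is
\emph{parabolic}, that is, conformally equivalent to the plane $\C$, or
\emph{hyperbolic}, that is, conformally equivalent to the unit disc $\D$. By
the uniformization theorem there is no third possibility. The surfaces in this
note are \emph{spread over the sphere}: they are pairs $(X,\psi)$ in which
$\psi$ is a continuous, open and discrete map from a topological surface $X$
to the Riemann sphere $\OC$. We always give $X$ the conformal structure that
makes $\psi$ holomorphic, which exists and is unique by Sto\"{\i}low's
theorem~\cite{St}.

The \emph{singular values} of $\psi$ are its critical values together with its
asymptotic values, the latter being the limits of $\psi$ along curves that
tend to infinity in $X$. Vinberg's class $\mathcal V$ consists of the surfaces
with no singular values outside $\OR=\R\cup\{\infty\}$. The embedded graph
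$\psi^{-1}(\OR)$ is then the \emph{net} of the surface, its complementary
components are the \emph{cells}, and the values of $\psi$ at its vertices are
their \emph{labels}.

Sometimes the labels have no influence on the type. MacLane~\cite{Ma} and
Vinberg~\cite{Vi} proved that the net of the cosine, with its ends labeled by
$\infty$, carries only parabolic surfaces. Vinberg asked about the square
grid, which is the net of an elliptic function and so carries at least one
parabolic surface. Iofin~\cite{Io} has recently shown that in a certain model
of random labelings of this grid the surface is almost surely parabolic.
Nevertheless the grid does not determine the type, as Geyer and
Merenkov~\cite{GM} proved.

\begin{theorem}[Geyer and Merenkov]\label{T:Main}
The class $\mathcal V$ contains a hyperbolic surface with net homeomorphic to
the square grid.
\end{theorem}

The proof in~\cite{GM}, the only one we know of, starts from an auxiliary
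surface with four singular values. This is cut into two pieces, which are
uniformized with the help of an elliptic function and of $\exp\circ\sin$, and
a welding theorem of Volkovyski\u{\i}~\cite{Vo} shows it to be hyperbolic.
Quasiconformal surgery at infinitely many logarithmic singularities then turns
its net into the grid. Here we label the grid directly. The type is determined
by the mean value inequality and the Cauchy--Schwarz inequality.

We obtain surfaces from labels in the usual way, with the following notation.
Let $X=\R^2$, and let $N$ be the square grid formed by the lines
$x=j\pm\frac14$ and $y=j\pm\frac14$, $j\in\Z$. Its faces are open squares
$Q_p$ with centers $p\in(\frac12\Z)^2$, and each vertex of $N$ is a corner of
exactly one $Q_p$ with $p\in\Z^2$. Given any function
$a\colon\Z^2\to(1,\infty)$, we label the upper right, upper left, lower left
and lower right corners of $Q_p$, $p\in\Z^2$, by
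\[
a(p),\qquad -a(p),\qquad -1/a(p),\qquad 1/a(p),
\]
respectively. The points $1,\infty,-1,0$ divide $\OR$ into four arcs, and the
labels around any face of $N$ visit these arcs once each, in cyclic or
reversed cyclic order. Let $\psi$ send each vertex to its label, and each edge
homeomorphically onto the arc of $\OR$ that joins the two labels and contains
just one of $1,\infty,-1,0$. Then $\psi$ maps the boundary of each face
homeomorphically onto $\OR$. For $p=(x,y)$, extend $\psi$ to a homeomorphism
of $\overline{Q_p}$ onto the closed upper hemisphere with $\psi(p)=i$ if
$x+y\in\Z$, and onto the closed lower hemisphere with $\psi(p)=-i$ otherwise.

Adjacent squares go to opposite hemispheres. Hence $\psi$ is topologically
equivalent to $z\mapsto z^2$ near each vertex, and is a local homeomorphism
elsewhere. A curve along which $\psi$ has a limit outside $\OR$ eventually
stays in one square, so it does not tend to infinity. Thus, for every choice
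of $a$, the surface $(X,\psi)$ is of class $\mathcal V$ and has net $N$.

Two steps remain. In Section~\ref{S:Tree} we draw a binary tree in the plane
and choose $a$ so that the cells along it have two very short sides. In
Section~\ref{S:Corr} we show that a row of about $L$ such cells behaves
conformally as if its length were at most of order $\log L$. The tree has
about $2^k$ branches of length at most about $2^k$ in generation $k$, and
hyperbolicity comes down to the convergence of $\sum k2^{-k/2}$.

The ideas have well-known antecedents. Embedding in a lattice a tree whose
branches double in length, and dividing a current evenly among them, is the
approach of Doyle and Snell~\cite{DS} to P\'olya's theorem on random walks.
That a long chain of hemispheres conducts better than its length suggests lies
behind Doyle's extended Speiser graph~\cite{Do}. Nearly collapsed sides occur
in the surface of~\cite{GM} as well, and $\log\log|z|$ is the standard test
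function for the parabolicity of the plane. No result of these works is used
below.

Geyer and Merenkov posed two questions in~\cite{GM}. One concerns
non-symmetric labelings of the cosine net, and we do not address it. The other
is whether the labeling in Theorem~\ref{T:Main} can be symmetric about a line.
Our argument takes place in a half-plane, so it gives an affirmative answer;
see Corollary~\ref{C:Sym} at the end of the paper.

\section{A surface of class $\mathcal V$ built on a tree}\label{S:Tree}

For $k\ge0$ let $G_k=\{n\in\Z\colon 2^k\le n<2^{k+1}\}$, and for $n\in G_k$
put
\[
n^*=3\cdot2^k-n,\qquad v_n=(n,n^*).
\]
The map $n\mapsto n^*$ is a decreasing bijection of $G_k$ onto
$\{2^k+1,\dots,2^{k+1}\}$. Our tree is the union of the segments
\[
H_n=[n,2n+1]\times\{n^*\},\quad n\ge1,\qquad
V_m=\{m\}\times\bigl[\lfloor m/2\rfloor^*,m^*\bigr],\quad m\ge2
\]
(see Figure~\ref{f.tree}). One travels from $v_n$ to $v_{2n}$ or $v_{2n+1}$ by
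going right along $H_n$ and then up along $V_{2n}$ or $V_{2n+1}$.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{3.2mm}
\begin{picture}(17,16)(-1,1)
\put(1,2){\line(1,0){2}}
\put(2,4){\line(1,0){3}}\put(3,3){\line(1,0){4}}
\put(4,8){\line(1,0){5}}\put(5,7){\line(1,0){6}}
\put(6,6){\line(1,0){7}}\put(7,5){\line(1,0){8}}
\put(2,2){\line(0,1){2}}\put(3,2){\line(0,1){1}}
\put(4,4){\line(0,1){4}}\put(5,4){\line(0,1){3}}
\put(6,3){\line(0,1){3}}\put(7,3){\line(0,1){2}}
\put(8,8){\line(0,1){8}}\put(9,8){\line(0,1){7}}
\put(10,7){\line(0,1){7}}\put(11,7){\line(0,1){6}}
\put(12,6){\line(0,1){6}}\put(13,6){\line(0,1){5}}
\put(14,5){\line(0,1){5}}\put(15,5){\line(0,1){4}}
\put(1,2){\circle*{0.35}}
\multiput(2,4)(1,-1){2}{\circle*{0.35}}
\multiput(4,8)(1,-1){4}{\circle*{0.35}}
\multiput(8,16)(1,-1){8}{\circle*{0.35}}
\put(-0.4,1.8){$v_1$}\put(0.6,3.8){$v_2$}\put(2.6,7.8){$v_4$}
\put(6.6,15.8){$v_8$}\put(15.4,8.8){$v_{15}$}
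\end{picture}
\caption{\label{f.tree}The tree up to the points $v_n$, $n\in G_3$.}
\end{figure}

There are no crossings. Indeed, the $H_n$ lie on distinct lines, and so do the
$V_m$. Suppose that $H_n$ meets $V_m$, where $n\in G_k$. Then
\[
n\le m\le 2n+1\qquad\text{and}\qquad \lfloor m/2\rfloor^*\le n^*\le m^*.
\]
If $m\in G_k$, then $n^*\le m^*$ gives $m\le n$, so $m=n$. Otherwise
$\lfloor m/2\rfloor\in G_k$, and $\lfloor m/2\rfloor^*\le n^*$ gives
$\lfloor m/2\rfloor\ge n$, so $m$ is $2n$ or $2n+1$.

Cut $H_n$ in two at $(2n,n^*)$. We call these two pieces and the segments
$V_{2n}$, $V_{2n+1}$ the four \emph{links} belonging to $n$. Their lengths are
$n$, $1$, $n^*$ and $n^*-1$. Thus the set $E_k$ of links belonging to elements
of $G_k$ has $4\cdot2^k$ members, each of length at most $2^{k+1}$. By the
preceding paragraph, two links can meet only at a common endpoint, and no
point lies on more than three links.

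We now choose the labels. Write $b(p)=(a(p)+1)/(a(p)-1)$. Since
$t\mapsto(t+1)/(t-1)$ is an involution of $(1,\infty)$, we may prescribe
either $a(p)$ or $b(p)$. For $p\in\Z^2$ we set
\begin{equation}\label{E:labels}
\begin{aligned}
&a(p)=e^{2\pi L}&&\text{if $p$ is interior to a horizontal link of length $L$,}\\
&b(p)=e^{2\pi L}&&\text{if $p$ is interior to a vertical link of length $L$,}\\
&a(p)=2,\ b(p)=3&&\text{otherwise.}
\end{aligned}
\end{equation}
In particular, the endpoints of all links fall under the third case. From now
on $(X,\psi)$ is the surface of class $\mathcal V$ with net $N$ given by these
labels.

\section{Unrolling corridors}\label{S:Corr}

The \emph{corridor} $U_s$ of a link $s$ is the open rectangle made up of the
cells centered on $s$ and the open edges between consecutive ones. All
corridors lie in the half-plane $\Omega=\{(x,y)\in X\colon y>1\}$, and no
point belongs to more than three of them. For a function $F$ holomorphic on an
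open subset $U$ of the Riemann surface $X$, we write $D(F,U)=\int_U|F'|^2\,dA$
for its Dirichlet integral. This does not depend on the conformal coordinates
used to compute it.

\begin{theorem}\label{T:Means}
If $F$ is holomorphic in $\Omega$ and $D(F,\Omega)<\infty$, then the means
\[
M_k=2^{-k}\sum_{n\in G_k}F(v_n)
\]
form a bounded sequence.
\end{theorem}

The proof rests on an estimate for a single corridor.

\begin{lemma}\label{L:Corr}
Let $s$ be a link of length $L$ with endpoints $p$ and $q$, and let $F$ be
holomorphic in $U_s$. Then
\[
|F(p)-F(q)|\le 40\log(1+L/2)\,D(F,U_s)^{1/2}.
\]
\end{lemma}

{\sc Proof.} Suppose first that $s$ is horizontal with left endpoint $p$. Put
$p_t=p+(t,0)$, and $a_j=a(p_j)$ for $j=0,1,\dots,L$. The cells of $U_s$ are
the $Q_{p_t}$ with $t=0,\frac12,1,\dots,L$, and $\psi$ maps them alternately
onto the upper and lower half-planes. Each edge between them is the right or
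the left side of some $Q_{p_j}$ with $j\in\Z$, and is mapped onto
$(1/a_j,a_j)$ or $(-a_j,-1/a_j)$, respectively. So $\psi$ omits $0$ and
$\infty$ in $U_s$, and there is a holomorphic branch of
\[
w=\frac{i}{2\pi}\log\frac{\psi}{i}
\]
in $U_s$ with $w(p)=0$. The edges are mapped alternately into the positive and
the negative half-axis, so the range of $\arg\psi$ drops by $\pi$ from each
cell to the next. Therefore $w$ maps $Q_{p_t}$ conformally onto the strip
$|\Re w-t|<\frac14$, and $w(p_t)=t$. Taking the edges into account, we see
that $w$ maps $U_s$ conformally onto the domain $W$ obtained from the strip
$-\frac14<\Re w<L+\frac14$ by removing the slits
\[
\Bigl\{\Re w=j\pm\tfrac14,\ |\Im w|\ge h_j\Bigr\},\qquad
h_j=\frac{\log a_j}{2\pi},\quad j=0,1,\dots,L
\]
(see Figure~\ref{f.slit}). By \eqref{E:labels}, $h_j=L$ for $0<j<L$, while
$h_0,h_L>1/10$.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{3.2mm}
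\begin{picture}(20,12)(-2,-6)
\put(-1,-6){\line(0,1){12}}\put(17,-6){\line(0,1){12}}
\multiput(1,0.5)(14,0){2}{\line(0,1){5.5}}
\multiput(1,-6)(14,0){2}{\line(0,1){5.5}}
\multiput(3,4.5)(2,0){6}{\line(0,1){1.5}}
\multiput(3,-6)(2,0){6}{\line(0,1){1.5}}
\multiput(0,0)(0.5,0){33}{\circle*{0.1}}
\multiput(0,0)(16,0){2}{\circle*{0.35}}
\put(-0.3,-1.3){$0$}\put(15.6,-1.3){$L$}\put(7.4,1.8){$W$}
\end{picture}
\caption{\label{f.slit}An unrolled corridor, $L=4$ (not to scale).}
\end{figure}

For $t\in[0,L]$ let $d=\min(t,L-t)$ and $r=(1+d)/20$. We claim that the disc
$|w-t|<r$ lies in $W$. It lies in the strip because $r<d+\frac14$, and it
misses the slits with $0<j<L$ because $r<L$. It misses the slits with $j=0,L$
because $r\le1/10$ if $d\le1$, and $r<d-\frac14$ if $d>1$.

Let $g=F\circ w^{-1}$. The mean value inequality for $|g'|^2$ on this disc
gives $\pi r^2|g'(t)|^2\le D(F,U_s)$. Hence
\[
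|F(p)-F(q)|\le\int_0^L|g'(t)|\,dt
\le D(F,U_s)^{1/2}\int_0^L\frac{20\,dt}{1+\min(t,L-t)},
\]
and the last integral equals $40\log(1+L/2)$.

Now suppose that $s$ is vertical with upper endpoint $p$. The M\"obius map
$R(z)=(1+z)/(1-z)$ preserves the upper and lower half-planes and fixes
$\pm i$. It sends $\pm1/a$ to $b^{\pm1}$ and $\pm a$ to $-b^{\pm1}$, where
$b=(a+1)/(a-1)$, and it sends $0$ to $1$ and $\infty$ to $-1$. Put
$p_t=p-(0,t)$ and $b_j=b(p_j)$. Then $R\circ\psi$ maps the bottom and top
sides of $Q_{p_j}$ onto $(1/b_j,b_j)$ and $(-b_j,-1/b_j)$, respectively. The
argument above applies with $R\circ\psi$ and $b_j$ in place of $\psi$ and
$a_j$. \qed

\medskip
{\sc Proof of Theorem~\ref{T:Means}.} We have
\[
M_{k+1}-M_k=2^{-k}\sum_{n\in G_k}
\Bigl(\frac{F(v_{2n})+F(v_{2n+1})}{2}-F(v_n)\Bigr).
\]
Both $v_{2n}$ and $v_{2n+1}$ are joined to $v_n$ by links belonging to $n$,
and the length $L$ of a link in $E_k$ satisfies $\log(1+L/2)\le k+1$.
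Lemma~\ref{L:Corr} and the Cauchy--Schwarz inequality give
\begin{align*}
|M_{k+1}-M_k|
&\le 40(k+1)\,2^{-k}\sum_{s\in E_k}D(F,U_s)^{1/2}\\
&\le 40(k+1)\,2^{-k}\,(4\cdot2^k)^{1/2}\bigl(3D(F,\Omega)\bigr)^{1/2}.
\end{align*}
This is a constant multiple of $(k+1)2^{-k/2}$, which is summable.
\hfill\qed(Theorem~\ref{T:Means})

\medskip
{\sc Proof of Theorem~\ref{T:Main}.} It remains to show that $X$ is not
parabolic. Suppose that $\phi\colon X\to\C$ is a conformal homeomorphism.
Since $\phi(\Omega)$ omits an open set, we may compose $\phi$ with an affine
map and assume that $|\phi|>e$ in $\Omega$. As $\Omega$ is simply connected,
$\log\phi$ has a holomorphic branch there, and its real part exceeds $1$. So
$F=\log\log\phi$ is holomorphic in $\Omega$, the outer logarithm being the
principal one. Using $\zeta=\phi$ as a coordinate, we find
\[
D(F,\Omega)\le\int_{|\zeta|>e}\frac{dA(\zeta)}{|\zeta|^2\log^2|\zeta|}=2\pi.
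\]
On the other hand, $v_n$ tends to infinity in $X$, so
\[
\Re F(v_n)\ge\log\log|\phi(v_n)|\to\infty\qquad\text{as } n\to\infty.
\]
Thus $\Re M_k\to\infty$, contrary to Theorem~\ref{T:Means}.
\hfill\qed(Theorem~\ref{T:Main})

\medskip
The same proof yields a symmetric example.

\begin{corollary}\label{C:Sym}
There is a meromorphic function $f$ in $\D$ with
$f(\overline z)=\overline{f(z)}$ such that $(\D,f)$ is of class $\mathcal V$
and its net is homeomorphic to the square grid.
\end{corollary}

{\sc Proof.} Let $\sigma$ be the reflection in the line $y=\frac14$, which is
part of $N$. Define $\tilde\psi=\psi$ on and above this line, and
$\tilde\psi=\overline{\psi\circ\sigma}$ below it. Then $\tilde\psi$ is
continuous, maps each closed square homeomorphically onto a closed hemisphere,
and maps adjacent squares to opposite hemispheres. As in
Section~\ref{S:Intro}, $(X,\tilde\psi)$ is of class $\mathcal V$ and has net
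$N$. Its labeling is symmetric under $\sigma$. The conformal structure on
$\Omega$ is unchanged, so the preceding proof shows that this surface is
hyperbolic too.

Let $\phi$ map it conformally onto $\D$, sending a fixed point of $\sigma$ to
$0$. Then $\phi\circ\sigma\circ\phi^{-1}$ is an anticonformal automorphism of
$\D$ fixing $0$, and after composing $\phi$ with a rotation it is
$z\mapsto\overline z$. Take $f=\tilde\psi\circ\phi^{-1}$. \qed

\end{document}
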